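\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\pr}{\noindent{\it Proof.} \ }
\newcommand{\done}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Riesz means and the fourth moment of $\zeta'(\rho)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ng proved that the Riemann hypothesis implies explicit upper and lower
bounds of order $T\log^{9}T$ for the fourth moment of $\zeta'(\rho)$.
We give a short proof based on two Riesz means of the Dirichlet series
for $\zeta(s)^{2}$. It improves both constants and the error term.
The bounds obtained are $6/7$ and $4/3$ times the value predicted by
Hughes, Keating, and O'Connell.
\end{abstract}

\section{Introduction}

Let $\rho=\beta+i\gamma$ denote a non-trivial zero of the Riemann zeta
function, and put
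\[
  J_{k}(T)=\sum_{0<\gamma\le T}|\zeta'(\rho)|^{2k}, \qquad
  L=\log\frac{T}{2\pi}.
\]
On the Riemann hypothesis (RH), Gonek \cite{G1} found an asymptotic
formula for $J_{1}(T)$. The order of magnitude $TL^{(k+1)^{2}}$ for
$J_{k}(T)$ was proposed by Gonek \cite{G2} and by Hejhal \cite{He}, and
the random matrix model of Hughes, Keating, and O'Connell \cite{HKO}
supplies a constant. For the fourth moment their prediction is
\[
  J_{2}(T)\sim\frac{TL^{9}}{2880\pi^{3}}.
\]
The main theorem of Ng \cite{Ng} states that, on RH,
\begin{equation}
  c_{1}+O\left(\frac{\log L}{L}\right)\le
  \frac{\pi^{3}J_{2}(T)}{TL^{9}}
  \le c_{2}+O\left(\frac{\log L}{L}\right),
  \label{eq:ng}
\end{equation}
where
\[
  c_{1}=\frac{(\sqrt{97}-\sqrt{61})^{2}}{60480}=0.0000687\ldots, \qquad
  c_{2}=\frac{(\sqrt{97}+\sqrt{61})^{2}}{60480}=0.0051561\ldots.
\]
We shall prove the following.

\begin{theorem}
Assume the Riemann hypothesis. Then
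\[
  \frac{1}{3360}+O\left(\frac{1}{L}\right)\le
  \frac{\pi^{3}J_{2}(T)}{TL^{9}}
  \le\frac{1}{2160}+O\left(\frac{1}{L}\right).
\]
\end{theorem}

Since $1/3360=0.0002976\ldots$ and $1/2160=0.0004629\ldots$, this
contains (\ref{eq:ng}).

Ng starts from Conrey's approximate functional equation for
$\zeta'(s)^{2}$ \cite{C} and computes the mean squares over the zeros of
its two Dirichlet polynomials. For this he uses the Landau--Gonek
formula, bounds for shifted divisor sums and for divisor sums in
progressions, and three tables of mean values of convolutions of
logarithms. Milinovich and Ng \cite{MN1} later showed that contour
integration and the Montgomery--Vaughan mean value theorem can take the
place of the Landau--Gonek formula. The work closest to ours is their
paper \cite{MN3}, which uses this device and ideas of Ramachandra to
prove an analogue of (\ref{eq:ng}) for modular $L$-functions. It retains
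the two polynomials of \cite{Ng}, and it requires a separate mean square
estimate for the remainder in the approximate functional equation, which
leads to a relative error $O((\log\log T)^{-1/2})$. The order of
magnitude of $J_{2}(T)$ on RH, with unspecified constants, also follows
from general moment bounds of Milinovich and Ng \cite{MN2} and Kirila
\cite{K}. For the zeros on the critical line, an unconditional upper
bound is due to Garunk\v{s}tis and Steuding \cite{GS}.

Our simplification comes from a different choice of polynomials. We take
the first and second Riesz means of $\sum d(n)n^{-\rho}$, of length
$\gamma/2\pi$. Perron's formula shows that, after a common rotation and
up to a bounded error, the first is real and the second has real part
$\frac12|\zeta'(\rho)|^{2}$. The second mean therefore gives the upper
bound. Its inner product with the first gives the lower bound by
Cauchy's inequality, in the manner of Rudnick and Soundararajan
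\cite{RS}. We compute the inner products by the method of
\cite{MN1,MN3}. The only asymptotic formulae needed for their main terms
are the classical ones for $\sum d(n)^{2}$ and $\sum\Lambda(n)/n$.

\medskip
\noindent{\bf Notation} \ We take $T\ge10$ and $X=T/2\pi$, so that
$L=\log X\asymp\log T$. Zeros are counted with multiplicity, and every
positive ordinate exceeds $14$. As usual $s=\sigma+it$, $d$ is the
divisor function, $\Lambda$ is von Mangoldt's function, and $*$ is
Dirichlet convolution. For integers $j\ge0$ the Riesz means are
\[
  D_{j}(s;x)=\frac{1}{j!}\sum_{n\le x}\frac{d(n)}{n^{s}}
  \log^{j}\frac{x}{n}, \qquad
  R_{j}(\rho)=D_{j}\left(\rho;\frac{\gamma}{2\pi}\right).
\]
For functions on the zeros we write
\[
  \langle f,g\rangle=\sum_{0<\gamma\le T}f(\rho)\overline{g(\rho)},
  \qquad \|f\|^{2}=\langle f,f\rangle.
\]
The function $\chi$ is defined by $\zeta(s)=\chi(s)\zeta(1-s)$. Its
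zeros and poles are real, $\chi(s)\chi(1-s)=1$, and $|\chi|=1$ on the
critical line. Stirling's formula gives
\begin{equation}
  \frac{\chi'}{\chi}(s)=-\log\frac{t}{2\pi}+O\left(\frac1t\right)
  \qquad(-1\le\sigma\le2,\ t\ge1).
  \label{eq:chi}
\end{equation}

\subsection{Proof of Theorem 1}

We need three mean values. They are deduced from Lemma 3 in Section 2.1.

\begin{corollary}
Assume RH. Then
\begin{align*}
  \|R_{1}\|^{2}&=\frac{TL^{7}}{840\pi^{3}}+O(TL^{6}),\\
  \langle R_{2},R_{1}\rangle&=\frac{TL^{8}}{3360\pi^{3}}+O(TL^{7}),\\
  \|R_{2}\|^{2}&=\frac{TL^{9}}{8640\pi^{3}}+O(TL^{8}).
\end{align*}
\end{corollary}

\noindent{\it Proof of Theorem 1.} \ RH implies the Lindel\"of
hypothesis \cite[\S14.2]{Ti}. In particular, using Cauchy's estimate for
the derivative,
\begin{equation}
  \zeta(s),\ \zeta'(s)\ll|t|^{1/8}
  \qquad(\sigma\ge\tfrac12,\ |t|\ge1).
  \label{eq:lind}
\end{equation}
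Let $\rho=\frac12+i\gamma$ be a zero with $\gamma>0$, let
$x=\gamma/2\pi$, and let $j$ be $1$ or $2$. Perron's formula for Riesz
means is the absolutely convergent integral
\[
  R_{j}(\rho)=\frac{1}{2\pi i}\int_{1-i\infty}^{1+i\infty}
  \zeta(\rho+w)^{2}\frac{x^{w}}{w^{j+1}}\,dw.
\]
By (\ref{eq:lind}) we may move the path to the imaginary axis. The pole
at $w=1-\rho$ has residue $\ll\gamma^{-3/2}\log\gamma$. Since
$\zeta(\rho)=0$, the integrand is regular at $w=0$ if $j=1$. If $j=2$ it
has at most a simple pole there, and we collect half of the residue
$\zeta'(\rho)^{2}$. The functional equation gives
\[
  \zeta'(\rho)^{2}=-\chi(\rho)|\zeta'(\rho)|^{2}, \qquad
  \zeta(\rho+iv)^{2}=\chi(\rho+iv)|\zeta(\rho+iv)|^{2}
\]
for real $v$. Hence, with $h(v)=\chi(\rho+iv)x^{iv}$,
\begin{equation}
  R_{j}(\rho)=-\frac{j-1}{2}\chi(\rho)|\zeta'(\rho)|^{2}
  +\frac{1}{2\pi}\,\mathrm{p.v.}\!\int_{-\infty}^{\infty}
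  \frac{|\zeta(\rho+iv)|^{2}}{(iv)^{j+1}}h(v)\,dv+O(1),
  \label{eq:perron}
\end{equation}
the principal value being taken at $v=0$.

Our choice of $x$ makes $h$ nearly constant. Indeed $|h|=1$, and
(\ref{eq:chi}) shows that $h'(v)\ll\gamma^{-1/2}$ for
$|v|\le\gamma^{1/2}$. Thus for all real $v$
\[
  h(v)-\chi(\rho)\ll\min(1,|v|\gamma^{-1/2})\le|v|^{1/2}\gamma^{-1/4}.
\]
From (\ref{eq:lind}) and $\zeta(\rho)=0$ we also have
$|\zeta(\rho+iv)|^{2}\ll\gamma^{1/4}\min(v^{2},|v|^{1/4})$. So replacing
$h(v)$ by $\chi(\rho)$ in (\ref{eq:perron}) causes an error
\[
  \ll\int_{0}^{\infty}\min(v^{2},v^{1/4})\,v^{-j-1/2}\,dv\ll1.
\]
We conclude that, uniformly in $\rho$,
\begin{equation}
  R_{1}(\rho)=-\chi(\rho)U(\rho)+O(1), \qquad
  R_{2}(\rho)=-\chi(\rho)V(\rho)+O(1),
  \label{eq:key}
\end{equation}
where
\begin{align*}
  U(\rho)&=\frac{1}{2\pi}\int_{-\infty}^{\infty}
  \frac{|\zeta(\rho+iv)|^{2}}{v^{2}}\,dv,\\
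  V(\rho)&=\frac12|\zeta'(\rho)|^{2}
  -\frac{i}{2\pi}\,\mathrm{p.v.}\!\int_{-\infty}^{\infty}
  \frac{|\zeta(\rho+iv)|^{2}}{v^{3}}\,dv.
\end{align*}

Now $U$ is real and $\|\mathrm{Re}\,V\|^{2}=\frac14J_{2}(T)$. Since
$\mathrm{Re}\langle V,U\rangle=\langle\mathrm{Re}\,V,U\rangle$, Cauchy's
inequality and the bound $|\mathrm{Re}\,V|\le|V|$ give
\begin{equation}
  \frac{4\,(\mathrm{Re}\langle V,U\rangle)^{2}}{\|U\|^{2}}
  \le J_{2}(T)\le4\|V\|^{2}.
  \label{eq:both}
\end{equation}
There are $O(TL)$ zeros with $0<\gamma\le T$, so the error terms in
(\ref{eq:key}) have norm $O((TL)^{1/2})$. As $|\chi(\rho)|=1$, replacing
$R_{1},R_{2}$ by $U,V$ changes each mean value in Corollary 1 by
$O(TL^{5})$. We insert these values in (\ref{eq:both}). The theorem
follows because
\[
  \frac{4\cdot840}{3360^{2}}=\frac{1}{3360}, \qquad
  \frac{4}{8640}=\frac{1}{2160}.
\]
\done

\section{Lemmas}

The three lemmas of this section are unconditional. The first is the
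mean value theorem of Montgomery and Vaughan \cite[Corollary 3]{MV}, in
the bilinear form given by Tsang \cite[Lemma 1]{Ts}.

\begin{lemma}
Let $\sum u_{n}$ and $\sum v_{n}$ be absolutely convergent series of
complex numbers. For $y\ge1$,
\begin{multline*}
  \int_{1}^{y}\Big(\sum_{n}u_{n}n^{-it}\Big)
  \Big(\sum_{n}v_{n}n^{it}\Big)dt\\
  =(y-1)\sum_{n}u_{n}v_{n}
  +O\bigg(\Big(\sum_{n}n|u_{n}|^{2}\Big)^{1/2}
  \Big(\sum_{n}n|v_{n}|^{2}\Big)^{1/2}\bigg),
\end{multline*}
with an absolute implied constant.
\end{lemma}

Next we evaluate the diagonal sums that Lemma 1 will produce. For
$y\ge1$ we have the elementary bound $\sum_{n\le y}d(n)\ll y\log2y$ and
the formulae of Ramanujan (see \cite{W}) and Mertens,
\begin{equation}
  \sum_{n\le y}d(n)^{2}=\frac{y\log^{3}y}{\pi^{2}}+O(y\log^{2}2y),
  \qquad
  \sum_{n\le y}\frac{\Lambda(n)}{n}=\log y+O(1).
  \label{eq:class}
\end{equation}
Let $b_{j}(n)$ be the $n$th coefficient of $D_{j}(s;X)$. Thus
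$b_{j}(n)=d(n)\log^{j}(X/n)/j!$ for $n\le X$, and $b_{j}(n)=0$ for
$n>X$.

\begin{lemma}
For fixed integers $j,k\ge0$,
\begin{equation}
  S_{j,k}:=\sum_{n}\frac{b_{j}(n)b_{k}(n)}{n}
  =\frac{6}{\pi^{2}}\binom{j+k}{j}\frac{L^{j+k+4}}{(j+k+4)!}
  +O(L^{j+k+3})
  \label{eq:S}
\end{equation}
and
\begin{equation}
  \sum_{n}\frac{(\Lambda*b_{j})(n)b_{k}(n)}{n}
  =2S_{j,k+1}+O(L^{j+k+4}).
  \label{eq:P}
\end{equation}
\end{lemma}

\pr Partial summation from (\ref{eq:class}) gives
\[
  S_{j,k}=\frac{1}{\pi^{2}j!\,k!}\int_{0}^{L}u^{3}(L-u)^{j+k}\,du
  +O(L^{j+k+3}),
\]
which is (\ref{eq:S}). The left side of (\ref{eq:P}) equals
\[
  \sum_{m\le X}\frac{b_{j}(m)}{m}\sum_{r\le X/m}
  \frac{\Lambda(r)}{r}\,d(mr)\,\frac{\log^{k}(X/mr)}{k!}.
\]
Here $d(mr)=2d(m)$ whenever $r$ is a prime not dividing $m$. In the
remaining terms, either $r=p^{a}$ with $a\ge2$, or $r=p$ and $p\mid m$.
Since $d$ is submultiplicative, replacing $d(mr)$ by $2d(m)$ throughout
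causes an error
\[
  \ll L^{j+k}\bigg(\sum_{p}\sum_{a\ge2}\frac{(a+1)\log p}{p^{a}}
  +\sum_{p}\frac{\log p}{p^{2}}\bigg)\sum_{m\le X}\frac{d(m)^{2}}{m}
  \ll L^{j+k+4}.
\]
By Mertens' formula and partial summation, the inner sum then becomes
\[
  2d(m)\left(\frac{\log^{k+1}(X/m)}{(k+1)!}+O(L^{k})\right)
  =2b_{k+1}(m)+O(d(m)L^{k}).
\]
Summing over $m$ gives $2S_{j,k+1}+O(L^{k}S_{j,0})$, and (\ref{eq:P})
follows. \done

We can now average over the zeros, with the length of the polynomials
held fixed at $X$. The contour argument follows \cite[\S4]{MN1}.

\begin{lemma}
Let $j,k\ge0$ be fixed integers, let $\mu=\max(j,k)$, and put
\[
  M_{j,k}(T)=\sum_{0<\gamma\le T}D_{j}(\rho;X)D_{k}(1-\rho;X).
\]
Then for $T\ge10$
\[
  M_{j,k}(T)=\frac{3}{\pi^{3}}C(j,k)\,TL^{j+k+5}
  +O(TL^{j+k+4}+TL^{\mu+5}),
\]
where
\[
  C(j,k)=\frac{1}{(j+k+5)!}
  \left((j+k+5)\binom{j+k}{j}-2\binom{j+k+2}{j+1}\right).
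\]
\end{lemma}

\pr Set $c=1+1/\log T$ and $F_{j,k}(s)=D_{j}(s;X)D_{k}(1-s;X)$. From
$b_{k}(n)\ll d(n)(X/n)^{1/4}$ and partial summation,
\begin{equation}
  \sum_{n}\frac{b_{k}(n)}{n^{1/2}}\ll X^{1/2}L, \qquad
  \sum_{n}b_{k}(n)^{2}\ll XL^{3}.
  \label{eq:triv}
\end{equation}
For $\frac12\le\sigma\le c$, the first of these gives
$D_{k}(1-s;X)\ll X^{\sigma}L$, while
\[
  D_{j}(s;X)\ll X^{1-\sigma}\sum_{n}\frac{b_{j}(n)}{n}
  \ll X^{1-\sigma}L^{j+2}.
\]
Since $F_{j,k}(1-s)=F_{k,j}(s)$, we obtain
\begin{equation}
  F_{j,k}(s)\ll TL^{\mu+3}\qquad(1-c\le\sigma\le c).
  \label{eq:F}
\end{equation}

Let
\[
  G(s)=\frac{\zeta'}{\zeta}(s)-\frac12\frac{\chi'}{\chi}(s).
\]
In the upper half-plane $G$ has the same poles and residues as
$\zeta'/\zeta$, and the functional equation says that $G(1-s)=-G(s)$.
The interval $[T,T+1]$ contains $O(L)$ ordinates, and it contains a
point $T_{1}$ such that $(\zeta'/\zeta)(\sigma+iT_{1})\ll L^{2}$ for
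$-1\le\sigma\le2$ \cite[Chapters 15 and 17]{D}. Integrate $GF_{j,k}$
around the rectangle $1-c\le\sigma\le c$, $1\le t\le T_{1}$. We have
$G\ll L^{2}$ on its whole boundary. By (\ref{eq:F}), the horizontal
sides, the parts of the vertical sides above height $T$, and the zeros
with $T<\gamma<T_{1}$ together contribute $O(TL^{\mu+5})$. Reflecting
the left side onto the right by $s\mapsto1-\bar{s}$, we find
\begin{equation}
  M_{j,k}(T)=I_{j,k}+\overline{I_{k,j}}+O(TL^{\mu+5}),
  \label{eq:M}
\end{equation}
where
\[
  I_{j,k}=\frac{1}{2\pi}\int_{1}^{T}G(c+it)F_{j,k}(c+it)\,dt.
\]
By (\ref{eq:chi}),
\begin{equation}
  G(c+it)=\frac12\log\frac{t}{2\pi}
  -\sum_{n}\frac{\Lambda(n)}{n^{c+it}}+O\left(\frac1t\right),
  \label{eq:G}
\end{equation}
and by (\ref{eq:F}) the last term contributes $O(TL^{\mu+4})$ to
$I_{j,k}$.

For the other two terms we use Lemma 1 with $v_{n}=b_{k}(n)n^{c-1}$.
Here $\sum nv_{n}^{2}\ll T^{2}L^{3}$ by (\ref{eq:triv}). First take
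$u_{n}=b_{j}(n)n^{-c}$, so that
$\sum nu_{n}^{2}\le S_{j,j}\ll L^{2j+4}$. Then
\[
  \int_{1}^{y}F_{j,k}(c+it)\,dt=(y-1)S_{j,k}+O(TL^{j+7/2})
  \qquad(1\le y\le T).
\]
On integrating by parts, we see that the first term of (\ref{eq:G})
contributes
\[
  \tfrac12XLS_{j,k}+O(TL^{j+k+4}+TL^{j+9/2})
\]
to $I_{j,k}$. Next take $u_{n}=(\Lambda*b_{j})(n)n^{-c}$. As
$0\le(\Lambda*b_{j})(n)\le L^{j}d(n)\log n$, partial summation from
(\ref{eq:class}) gives
\[
  \sum_{n}nu_{n}^{2}\le L^{2j}\sum_{n}
  \frac{d(n)^{2}\log^{2}n}{n^{1+2/\log T}}\ll L^{2j+6}.
\]
By Lemma 1 and (\ref{eq:P}), the second term of (\ref{eq:G}) therefore
contributes
\[
  -2XS_{j,k+1}+O(TL^{j+k+4}+TL^{j+9/2}).
\]
Since $S_{j,k}$ is symmetric in $j$ and $k$, (\ref{eq:M}) becomes
\[
  M_{j,k}(T)=X\left(LS_{j,k}-2S_{j,k+1}-2S_{j+1,k}\right)
  +O(TL^{j+k+4}+TL^{\mu+5}).
\]
It remains to insert (\ref{eq:S}) and use
$\binom{j+k+1}{j}+\binom{j+k+1}{j+1}=\binom{j+k+2}{j+1}$. \done

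\subsection{Proof of Corollary 1}

\pr We must change the length from $X$ to $\gamma/2\pi$, and Lemma 3
itself bounds the cost. On RH we have $1-\rho=\bar{\rho}$, so
$M_{j,k}(T)=\langle D_{j}(\cdot\,;X),D_{k}(\cdot\,;X)\rangle$. For each
fixed $j\ge0$ and all $t\ge10$, the lemma gives
\begin{equation}
  \sum_{0<\gamma\le t}
  \left|D_{j}\left(\rho;\frac{t}{2\pi}\right)\right|^{2}
  =M_{j,j}(t)\ll t\log^{2j+5}t.
  \label{eq:up}
\end{equation}
Now let $j,k\in\{1,2\}$. Termwise integration shows that
\[
  D_{j}(\rho;X)-R_{j}(\rho)
  =\int_{\gamma}^{T}D_{j-1}\left(\rho;\frac{t}{2\pi}\right)\frac{dt}{t}
  \qquad(0<\gamma\le T).
\]
For a given $t$, only the zeros with $\gamma\le t$ occur on the right.
Minkowski's integral inequality and (\ref{eq:up}) thus yield
\[
  \|D_{j}(\cdot\,;X)-R_{j}\|
  \le\int_{10}^{T}M_{j-1,j-1}(t)^{1/2}\,\frac{dt}{t}
  \ll T^{1/2}L^{j+3/2}.
\]
Also $\|D_{j}(\cdot\,;X)\|\ll T^{1/2}L^{j+5/2}$ by (\ref{eq:up}). Hence
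$\langle R_{j},R_{k}\rangle$ differs from $M_{j,k}(T)$ by
$O(TL^{j+k+4})$, by Cauchy's inequality. As $\max(j,k)+5\le j+k+4$,
Lemma 3 gives
\[
  \langle R_{j},R_{k}\rangle
  =\frac{3}{\pi^{3}}C(j,k)\,TL^{j+k+5}+O(TL^{j+k+4}).
\]
Finally $C(1,1)=2/7!$, $C(2,1)=4/8!$, and $C(2,2)=14/9!$, so that
\[
  3C(1,1)=\frac{1}{840}, \qquad 3C(2,1)=\frac{1}{3360}, \qquad
  3C(2,2)=\frac{1}{8640}.
\]
\done

\end{document}
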